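\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\jx}{\langle\xi\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Stochastic NSE with large data in the whole space]{Global existence for the stochastic Navier-Stokes equations in the whole space with large data and weak scale-invariant noise}
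\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Navier-Stokes system in $\RR^3$ with a random Coriolis force in It\^o form, with covariance $\kappa^2/(|x|^2+\eps^2)$. For any fixed small $\kappa>0$ and arbitrarily large data and forces in $L^3$, or in $L^p$ with $p$ slightly above $3$, we prove that the strong solution is global with probability tending to one as $\eps\to0$. The noise neither damps the flow nor increases the viscosity. It cancels the nonlinearity, and the solutions converge to the solution of a linear equation. If instead $\kappa\to0$ and $\kappa^2\log(1/\eps)\to\theta$, the limit is the deterministic system with the Reynolds number multiplied by $e^{-7\theta/30}$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the global solvability of the stochastic Navier-Stokes equations (SNSE)
\begin{equation}\label{snse}
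\begin{split}
&\partial_tu-\Delta u+\cP((u\cdot\nabla)u)=\cP f+\kappa\,\cP(\dot W^\eps\times u),\\
&\dv u=0,\qquad u|_{t=0}=u_0,
\end{split}
\end{equation}
on $\RR^3$. Here $\cP$ is the Leray projector, the datum $u_0$ and the force $f$ are deterministic, and the noise is understood in the It\^o sense. The three components of $\dot W^\eps$ are independent centered Gaussian fields, white in time, with the spatial covariance
\begin{equation}\label{cov}
C_\eps(x)=\frac1{|x|^2+\eps^2}.
\end{equation}
For $\eps>0$, the noise is smooth in space, homogeneous, and isotropic. The scaling $u\mapsto\lambda u(\lambda^2t,\lambda x)$ changes $\eps$ to $\eps/\lambda$ and leaves $\kappa$ unchanged. Thus $\eps$ is a small-scale cut-off, and $\kappa$ is the dimensionless strength of the noise at each scale.

The study of the SNSE goes back to Bensoussan and Temam \cite{BeT}. Local strong solutions with multiplicative noise were constructed in Sobolev spaces in \cite{GZ,Ki}. On the torus, they were obtained for $L^p$ data in \cite{KXZ,KX1} and for critical data in \cite{AV,KX2,AKX}. In the whole space, Kukavica, Wang, and Xu \cite{KWX} proved local existence in $L^p(\RR^3)$ for $p>3$. The global results among these works, like Kato's theorem \cite{K}, require small data. The main question left open by the local theory is whether a noise can keep a large solution from blowing up. There is now a singularity to prevent: without noise, a smooth compactly supported force can cause blow-up from rest \cite{OAI,LR}.

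Most positive answers for multiplicative noise use one of two mechanisms. The first is damping by the It\^o correction. It was exploited by Glatt-Holtz and Vicol \cite{GV} and by R\"ockner, Zhu, and Zhu \cite{RZZ} for a strong noise parallel to $u$, and later for superlinear noise \cite{BMX} and for noise acting on one component \cite{BK}. The second is the eddy viscosity produced by a transport noise, discovered by Galeati \cite{G}. Flandoli and Luo \cite{FL} applied it to the vorticity equation, and Agresti \cite{A} recently treated the velocity equation on the torus. In both cases, the noise makes the solution, or a part of it, small. For linear noise, the intensity is chosen large in terms of the data. See also \cite{C} for a noise of additive type.

We show that there is a third mechanism, in which the noise leaves the dissipation unchanged and removes the nonlinearity. Theorem~\ref{T01} states that, for each fixed small $\kappa>0$ and for data of any size, the probability of a blow-up tends to zero with $\eps$. The solutions converge on the whole time axis to the solution of the \emph{linear} equation driven by the limiting noise, whose mean is the heat flow with the original viscosity. Theorem~\ref{T02} measures the effect exactly. When $\kappa\to0$ and $\kappa^2\log(1/\eps)\to\theta$, the noise disappears in the limit, and the convective term is multiplied by $e^{-7\theta/30}$. As far as we know, such a cancellation has not been obtained for the SNSE before. No loss of energy is involved. Since $(\dot W^\eps\times u)\cdot u=0$, the noise contributes only a nonnegative It\^o term to the energy balance.

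The constant has a simple formal explanation. Acting on a slowly varying flow $V$, the noise creates a fluctuation $y$ that tends to be perpendicular to $V$. To the first order in $\kappa^2$, the frequencies $1\le|\xi|\le1/\eps$ produce the Reynolds stress
\[
\EE[y\otimes y]\approx-\frac7{30}\kappa^2\log\frac1\eps\;V\otimes V+(\text{a multiple of the identity}).
\]
The last term is absorbed by the pressure, and the first opposes $V\otimes V$. Iterating over the scales suggests that the effective coefficient of the nonlinearity at the frequency $|\xi|$ is $(\eps|\xi|)^{7\kappa^2/30}$.

The difficulty in proving this is that both the equation and the noise are critical. There is no separation of scales, and the estimates that are uniform in $\eps$ control $u$ only in spaces of negative regularity, where $u\otimes u$ is not defined. Also, the cancellation has to hold to all orders in $\kappa$. We construct a matrix Fourier multiplier $\Phi$ for which It\^o's formula, applied to the pointwise product $y\cdot\Phi y$, reproduces the traceless part of $u\otimes u$ up to small terms. The equation for $\Phi$ is an elliptic system in the frequency variable. Rotational symmetry reduces its main part to a scalar equation with a repulsive potential, and the maximum principle then yields a gain of a power of $\eps$. The remaining high-frequency interactions have a div-curl structure.

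Several ingredients come from earlier work. We split off the stochastic convolution as Da Prato and Debussche did in \cite{DD}. Correcting a drift by It\^o's formula is the method of \cite{PSV,GJ}, and a quadratic correction is a normal form in the sense of \cite{S}. The scalar heat equation with the covariance $|x|^{-2}$ was solved by Mueller and Tribe \cite{MT}. Logarithmically attenuated limits were studied in \cite{CSZ} and, for this covariance, by Dunlap, Hairer, and Li \cite{DHL}. A triviality theorem for a different equation, with the limit zero, is in \cite{HRW}. The idea that a stirring which breaks Galilean invariance creates a Reynolds stress depending on the mean velocity appears in \cite{FSS}. Fast deterministic rotation also weakens the nonlinearity, although through oscillations \cite{BMN}.

We point out the limits of the results. They rely on the antisymmetry of the noise and on the It\^o interpretation. The noise is weak at every scale, but its pointwise variance $\kappa^2/\eps^2$ is large, and its effect accumulates over $\log(1/\eps)$ scales. For a fixed $\eps$, we do not claim global existence with probability one.

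In Section~\ref{s2}, we fix the notation, state the theorems, and estimate the noise coefficient. Section~\ref{s3} treats the stochastic heat equation. The coefficient in \eqref{snse} lacks the smoothing assumed in \cite{KWX}, so in Section~\ref{s4} we construct the maximal solution directly. The cancellation is proved in Section~\ref{s5}, and the main theorems in Section~\ref{s6}.

\section{Preliminaries and Main Results}\label{s2}

\subsection{Basic Notation}
Constants $C$ and $c$ are absolute unless a dependence is indicated. We write $\hat g(\xi)=\int e^{-ix\cdot\xi}g\,dx$ and $\jx=(1+|\xi|^2)^{1/2}$, and we use the same letter for a Fourier multiplier and its symbol. The symbol of $\cP$ is denoted by $P(\xi)=I-\xi\otimes\xi/|\xi|^2$, and $\cQ=I-\cP=\nabla\Delta^{-1}\dv$. The norm of $L^q(\RR^3)$ is $\|\cdot\|_q$, also for $\ell^2$-valued functions, and $L^rL^q$ stands for $L^r_tL^q_x$.

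Let $\Delta_j$, $j\in\mathbb Z$, be the homogeneous Littlewood-Paley projectors. Their kernels $K_j$ are real and even, with the spectrum in $\{2^{j-1}\le|\xi|\le2^{j+1}\}$. We abbreviate $g_j=\Delta_jg$, except that $u_0$ always denotes the datum. We use Bernstein's inequalities, the bound $\|e^{t\Delta}g_j\|_q\le Ce^{-c4^jt}\|g_j\|_q$, and the embeddings
\begin{equation}\label{emb}
\sum_j\|g_j\|_q^q\le C_q\|g\|_q^q\quad(2\le q<\infty),\qquad
\Big\|\sum_jg_j\Big\|_6^4\le C\sum_j2^j\|g_j\|_4^4;
\end{equation}
see \cite{BCD,T}. Convergence of solutions is measured in $\cZ(T)=L^4(0,T;B^{-1/8}_{8,4}(\RR^3))$, where the Besov space is inhomogeneous.

\subsection{The noise and the main results}
Fix a stochastic basis satisfying the usual conditions, with independent Brownian motions $W_k$, $k\ge1$. For $H=(H^k)_{k\geq1}$, write $\int H\,dW=\sum_k\int H^k\,dW_k$. We have $\hat C_\eps=2\pi^2|\xi|^{-1}e^{-\eps|\xi|}$ for $\eps\ge0$. Take an orthonormal basis $(e_k)$ of $L^2(\RR^3;\RR^3)$ consisting of Schwartz functions, and set
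\[
\hat w_k^\eps=\hat C_\eps^{1/2}\hat e_k,\qquad W^\eps=\sum_kw_k^\eps W_k,\qquad \sigma_\eps(g)=(w_k^\eps\times g)_{k\ge1}.
\]
Each $w_k^\eps$ is smooth with bounded derivatives. For $\eps>0$, Parseval's identity gives
\begin{equation}\label{covk}
\sum_kw_k^\eps(x)\otimes w_k^\eps(x')=C_\eps(x-x')I,\qquad |\sigma_\eps(g)|_{\ell^2}=\sqrt2\,\eps^{-1}|g|.
\end{equation}
Define
\[
\cD F(t)=\int_0^te^{(t-s)\Delta}F\,ds,\qquad \cS H(t)=\int_0^te^{(t-s)\Delta}H\,dW,\qquad B(g,g')=-\cD\cP\dv(g\otimes g'),
\]
and let $h=e^{t\Delta}u_0+\cD\cP f$ be the solution of the Stokes system.

\begin{definition}[Strong solution]
A local strong solution of \eqref{snse} consists of a positive stopping time $\tau$ and a progressively measurable process $u$ with paths in $C([0,\tau);L^p)\cap L^4_{\rm loc}([0,\tau);L^6)$ such that
\begin{equation}\label{mild}
u=h+B(u,u)+\kappa\,\cS\cP\sigma_\eps(u)\qquad\text{on }[0,\tau).
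\end{equation}
It is maximal if every local strong solution is its restriction, and global on the event $\{\tau=\infty\}$.
\end{definition}

Note that $L^4L^6$ is a Serrin class. Throughout the paper, we assume that
\begin{equation}\label{data}
0<\kappa\le\frac12,\qquad\gamma=\frac{\kappa^2}{30},\qquad 3\le p\le\frac3{1-\gamma},\qquad
D:=\|u_0\|_p+\int_0^\infty\|f\|_p\,dt<\infty,
\end{equation}
and that $\dv u_0=0$.

\begin{Theorem}[Global existence for large data]\label{T01}
There are absolute constants $\kappa_0,C>0$ such that the following holds for $0<\kappa\le\kappa_0$. For each $\eps>0$, the system \eqref{snse} has a unique maximal strong solution $(u^\eps,\tau^\eps)$, and
\begin{equation}\label{main}
\PP(\tau^\eps<\infty)\le C\bigl(\eps^{1-3/p}D\bigr)^4.
\end{equation}
As $\eps\to0$, we have $\PP(\tau^\eps<\infty)\to0$, also when $p=3$, and $\|u^\eps-z\|_{\cZ(\tau^\eps)}\to0$ in probability. Here $z$ is the solution, constructed in Lemma~\ref{Llin}, of the linear equation
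\begin{equation}\label{lin}
\partial_tz-\Delta z=\cP f+\kappa\,\cP(\dot W^0\times z),\qquad z|_{t=0}=u_0.
\end{equation}
It satisfies $\EE z=h$ and $\EE\|z-h\|_{\cZ(\infty)}^4\le C\kappa^4D^4$.
\end{Theorem}

\begin{Theorem}[Renormalized Reynolds number]\label{T02}
Let $p=3$. Consider a sequence of parameters with $\kappa\to0$, $0<\eps\le1$, and $\kappa^2\log(1/\eps)\to\theta\in[0,\infty]$, and set $a=e^{-7\theta/30}$. Let $T\in(0,\infty]$, and suppose that $U\in L^4(0,T;L^6)$ is a mild solution of
\begin{equation}\label{eff}
\partial_tU-\Delta U+a\,\cP((U\cdot\nabla)U)=\cP f,\qquad U|_{t=0}=u_0,
\end{equation}
i.e., $U=h+aB(U,U)$. Then the maximal solutions $(u,\tau)$ of \eqref{snse} satisfy $\PP(\tau<\infty,\ \tau\le T)\to0$, and $\|u-U\|_{\cZ(\tau\wedge T)}\to0$ in probability. If $\theta=\infty$, this applies to all data, with $T=\infty$ and $U=h$.
\end{Theorem}

Theorem~\ref{T01} has three immediate consequences.

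(a) For Schwartz data and $f\in C_c^\infty$, the probability of a blow-up is $O(\eps^{4\gamma})$. By the Borel-Cantelli lemma, almost surely $u^\eps$ is global for all but finitely many $\eps\in\{2^{-n}\}_{n\ge1}$.

(b) By \cite{OAI} and \cite[Corollary~1.3]{LR}, there is $f\in C_c^\infty((0,\infty)\times\RR^3)$ for which the deterministic solution starting from rest becomes unbounded as $t\to1$. Statement (a) applies to this force, for arbitrarily small $\kappa>0$. The blow-up theorem is not used in our proofs.

(c) For the fixed smooth noise $\eps=1$, data that are small in $L^p(\RR^3)$, with $3<p\le3/(1-\gamma)$, give global solutions with high probability. Without noise, the same assertion would imply global regularity for all large $L^p$ data, by scaling.

\subsection{Auxiliary results}
We use the weights
\[
\mu_j=\min\{1,(\eps2^j)^\gamma\},\qquad\nu_j=\min\{1,2^{\gamma j}\}.
\]
The number $\mu_j$ will bound the effective strength of the nonlinearity at the frequency $2^j$. For $T\le\infty$, a time which may be random, and a weight $\lambda\in\{\mu,\nu,1\}$, define
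\begin{gather*}
[F]_{j,q}=\|F\|_{L^4(0,T;L^q)}+2^{-j/2}\|F\|_{L^\infty(0,T;L^q)},\\
\|g\|_{X_\lambda(T)}=\bigl\|\lambda_j2^{j/4}[g_j]_{j,4}\bigr\|_{\ell^4},\qquad
\|g\|_{Y_\lambda(T)}=\bigl\|\lambda_j2^{-j/8}[g_j]_{j,8}\bigr\|_{\ell^4}.
\end{gather*}
The elements of these spaces are understood as the sums $\sum_jg_j$. For a nonnegative sequence $(c_i)$, put $c^*_l=\sum_i2^{-|i-l|/20}c_i$. Since $\lambda_l\le2^{\gamma|l-i|}\lambda_i$ and $\gamma\le1/120$, Young's inequality gives
\begin{equation}\label{env}
\|\lambda_lc_l^*\|_{\ell^4}\le C\|\lambda_lc_l\|_{\ell^4}.
\end{equation}

\begin{Lemma}\label{Lnorm}
We have $\|g\|_{Y_\lambda(T)}\le C\|g\|_{X_\lambda(T)}$ and $\|g\|_{\cZ(T)}\le C\|g\|_{Y_\nu(T)}$, as well as
\begin{equation}\label{serrin}
\|g\|_{L^4(0,T;L^6)}\le C\|g\|_{X_1(T)},\qquad\|g\|_{L^4(0,T;L^6)}\le C_{T,\eps}\|g\|_{X_\mu(T)},
\end{equation}
the last one for $T<\infty$. The numbers $A_\lambda=\|h\|_{X_\lambda(\infty)}$ satisfy $A_\mu\le C\eps^{1-3/p}D$ and $A_\nu\le CD$. If $p=3$, then $A_1\le CD$. For a fixed $\kappa$, we have $A_\mu\to0$ as $\eps\to0$.
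\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{Lnorm}]
The first bound is Bernstein's inequality. The second follows from $\sum_{j<0}2^{j/8}\nu_j^{-1}\le C$, and the first part of \eqref{serrin} from \eqref{emb}. For the second part of \eqref{serrin}, apply \eqref{emb} to the frequencies $j\ge0$, and sum the bounds
\[
\|g_j\|_{L^4(0,T;L^6)}\le CT^{1/4}2^{j/4}\|g_j\|_{L^\infty L^4}\le CT^{1/4}2^{j/2}\mu_j^{-1}\|g\|_{X_\mu(T)}
\]
over $j<0$.

Next, $2^{j/4}[e^{t\Delta}g_j]_{j,4}\le C2^{-j/4}\|g_j\|_4\le C2^{j(3/p-1)}\|g_j\|_p$. Since $0\le1-3/p\le\gamma$, we have $\mu_j\le(\eps2^j)^{1-3/p}$. As $p\le4$, the bounds for $A_\lambda$ follow from \eqref{emb}, with Minkowski's inequality used for the force. When $p=3$, the convergence $A_\mu\to0$ holds by dominated convergence.
\end{proof}

The noise coefficient costs one derivative, uniformly in $\eps$.

\begin{Lemma}\label{Lnoise}
Let $\eps\ge0$ and $2\le q<\infty$. Then
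\begin{gather}
\|\Delta_j\sigma_\eps(g)\|_q\le C2^j\|g\|_q,\qquad
\|\Delta_j\sigma_\eps(g_i)\|_q\le C2^j\min\{1,2^{(j-i)/2}\}\|g_i\|_q,\label{n1}\\
\|\Delta_j(\sigma_\eps-\sigma_0)(g)\|_q\le C\eps^{1/2}2^{3j/2}\|g\|_q.\label{n2}
\end{gather}
Consequently,
\begin{equation}\label{n3}
2^{-9j/8}\|\Delta_j\sigma_\eps(g)\|_{L^4L^8}\le C\sum_i2^{-|i-j|/8}\,2^{-i/8}\|g_i\|_{L^4L^8}.
\end{equation}
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{Lnoise}]
Fix $x$, and let $\phi=K_j(x-\cdot)g$. By Parseval's identity,
\[
|\Delta_j\sigma_\eps(g)(x)|_{\ell^2}^2=\frac2{(2\pi)^3}\int\hat C_\eps|\hat\phi|^2\,d\xi\le C\int\frac{|\hat\phi|^2}{|\xi|}\,d\xi\le C4^j\|\phi\|_1^2+C2^{-j}\|\phi\|_2^2,
\]
where we split the integral at $|\xi|=2^j$. Now $\|\phi\|_1^2\le C(|K_j|*|g|^2)(x)$ and $\|\phi\|_2^2=(K_j^2*|g|^2)(x)$, with $\|K_j^2\|_1=C2^{3j}$. Young's inequality in $L^{q/2}$ gives the first bound in \eqref{n1}. If $g$ is replaced by $g_i$ with $i\ge j+3$, then $\hat\phi$ vanishes for $|\xi|<2^{i-2}$. The integral is then at most $C2^{-i}\|\phi\|_2^2$, which proves the second bound. For \eqref{n2}, use $(\hat C_\eps^{1/2}-\hat C_0^{1/2})^2\le C\eps$ in the same identity. Summing \eqref{n1} over $i$ yields \eqref{n3}.
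\end{proof}

\section{Stochastic heat equation in the whole space}\label{s3}

Let $2\le q,r<\infty$. The space $L^q$ is $2$-smooth, and the heat semigroup is contractive on it. Hence, by \cite{NZ}, the process $\cS H$ has continuous paths in $L^q$ for progressively measurable $H$, and
\begin{equation}\label{bdg}
\EE\sup_{t\le T}\Big\|\int_0^tH\,dW\Big\|_q^r+\EE\sup_{t\le T}\|\cS H(t)\|_q^r\le C_{q,r}\,\EE\Big(\int_0^T\|H\|_q^2\,dt\Big)^{r/2},
\end{equation}
whenever the right side is finite.

\begin{Lemma}\label{Lheat}
Let $q\in\{4,8\}$ and $r\in\{2,4\}$. With the time norms taken up to any stopping time,
\begin{equation}\label{heat}
[\cD F_j]_{j,q}\le C2^{-3j/2}\|F_j\|_{L^2L^q},\qquad
\EE[\cS H_j]_{j,q}^4\le C2^{-4j(3/2-2/r)}\,\EE\|H_j\|_{L^rL^q}^4.
\end{equation}
Moreover,
\begin{equation}\label{BX}
\|B(g,g)\|_{X_1(T)}\le C\|g\|_{L^4(0,T;L^6)}^2.
\end{equation}
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{Lheat}]
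The first bound is Young's inequality in time, with the kernel $e^{-c4^jt}$. For the second, multiply $H$ by the indicator of the stochastic interval, so that we may work on $(0,\infty)$. Set $Z=\cS H_j$ and $n(t)=\|H_j(t)\|_q$, both extended by zero to $t<0$. Applying \eqref{bdg} at a fixed time and then Young's inequality, we get
\begin{equation}\label{h1}
\EE\int_0^\infty\|Z\|_q^4\,dt\le C\,\EE\int_0^\infty\Big(\int_0^te^{-2c4^j(t-s)}n(s)^2\,ds\Big)^2dt\le C2^{-4j(3/2-2/r)}\EE\|n\|_{L^r}^4.
\end{equation}
Let $I_m=4^{-j}[m,m+1]$ and $J_m=I_{m-1}\cup I_m$. For $t\in I_m$, write
\[
Z(t)=Z(t')+\int_{t'}^t\Delta Z\,ds+\int_{t'}^tH_j\,dW,
\]
and average over $t'\in I_{m-1}$. Using $\|\Delta Z\|_q\le C4^j\|Z\|_q$ and \eqref{bdg}, we obtain
\[
4^{-j}\,\EE\sup_{I_m}\|Z\|_q^4\le C\,\EE\int_{J_m}\|Z\|_q^4\,dt+C4^{-j}\,\EE\Big(\int_{J_m}n^2\,dt\Big)^2.
\]
For $r=2$ and $r=4$, the sum over $m$ is bounded by the right side of \eqref{h1}. This proves \eqref{heat}.

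By \eqref{heat} and Bernstein's inequality, $2^{j/4}[\Delta_jB(g,g)]_{j,4}\le C\|\Delta_j(g\otimes g)\|_{L^2L^3}$. By Minkowski's inequality and \eqref{emb}, the $\ell^3$ norm of the right side is at most $C\|g\otimes g\|_{L^2L^3}$, which gives \eqref{BX}.
\end{proof}

Combining \eqref{n3}, \eqref{heat} with $r=4$, and \eqref{env}, we obtain for all $\eps\ge0$ and all stopping times $\eta$
\begin{equation}\label{SY}
\EE\|\cS\cP\sigma_\eps(g)\|_{Y_\lambda(\eta)}^4\le C\,\EE\|g\|_{Y_\lambda(\eta)}^4.
\end{equation}
For $\eps=0$, we take $\lambda=\nu$ and define the stochastic integral as the sum of its dyadic blocks.

\begin{Lemma}\label{Llin}
If $\kappa_0$ is small and $\kappa\le\kappa_0$, then $z=h+\kappa\cS\cP\sigma_0(z)$ has a unique progressively measurable solution in $L^4(\Omega;Y_\nu(\infty))$. It satisfies $\EE z=h$ and $\EE\|z-h\|_{Y_\nu(\infty)}^4\le C\kappa^4D^4$, and
\begin{equation}\label{zconv}
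\lim_{\eps\to0}\EE\|\cS\cP(\sigma_\eps-\sigma_0)(z)\|_{Y_\nu(\infty)}^4=0.
\end{equation}
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{Llin}]
Existence, uniqueness, and the bound follow from \eqref{SY}, Lemma~\ref{Lnorm}, and the contraction principle. The stochastic integral has mean zero. By \eqref{n2}, each term $\|\Delta_j(\sigma_\eps-\sigma_0)(z_i)\|_{L^4L^8}$ tends to zero. The bounds \eqref{n1} provide a majorant independent of $\eps$, so \eqref{zconv} follows from \eqref{heat} by dominated convergence.
\end{proof}

\section{Truncated equation and the maximal solution}\label{s4}

In this section, constants may depend on $\eps>0$, $\kappa$, and $p$. The cut-off is of the type used in \cite{BD}.

\begin{Theorem}\label{Tloc}
The system \eqref{snse} has a unique maximal strong solution $(u,\tau)$. There are bounded stopping times $\tau_n<\tau$ increasing to $\tau$ such that $\|u\|_{L^4(0,\tau_n;L^6)}\le n$. On $\{\tau<\infty\}$, we have $\|u\|_{L^4(0,\tau;L^6)}=\infty$ almost surely.
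\end{Theorem}

\begin{proof}[Proof of Theorem~\ref{Tloc}]
Fix $r\ge4$, with $r>4p/(p-3)$ if $p>3$. For $q\in\{p,6\}$, we have
\[
\|e^{t\Delta}\cP\dv(g\otimes g')\|_q\le Ct^{-3/4}\|g\|_6\|g'\|_q.
\]
Let $E$ be either $L^4(I;L^6)$ or $L^r(I;L^p)$, where $I$ is an interval of a deterministic length $T_0$ starting at a stopping time. For functions supported in $I$, the Hardy-Littlewood-Sobolev inequality, \eqref{covk}, and \eqref{bdg} give
\begin{equation}\label{loc}
\|B(g,g')\|_E\le C\|g\|_{L^4(I;L^6)}\|g'\|_E,\qquad
\EE\|\cS\cP\sigma_\eps(g)\|_E^r\le CT_0^{r/2}\,\EE\|g\|_E^r.
\end{equation}

Set $\tau_0=0$. Suppose that $u$ has been constructed on $[0,\tau_n]$, where $\tau_n\le nT_0$, with $\|u\|_{L^4(0,\tau_n;L^6)}\le n$ and $u\in L^r(\Omega;L^r(0,\tau_n;L^p))$. Let $I=[\tau_n,\tau_n+T_0]$, and let $h^{(n)}$ be the right side of \eqref{mild} evaluated at $u\mathbf 1_{[0,\tau_n]}$. By \eqref{loc}, used on $[0,(n+1)T_0]$, and Lemma~\ref{Lnorm}, we have $h^{(n)}\in L^r(\Omega;E)$ for both choices of $E$.

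Take a $1$-Lipschitz function $\varphi\colon[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $\delta\in(0,1]$, put $\varphi_g(t)=\varphi(\|g\|_{L^4(\tau_n,t;L^6)}/\delta)$. Consider the truncated equation
\begin{equation}\label{trunc}
g=h^{(n)}+B(\varphi_gg,\varphi_gg)+\kappa\cS\cP\sigma_\eps(g)\qquad\text{on }I,
\end{equation}
where $g$ is extended by zero. In the norm of $L^4(I;L^6)$, we have $\|\varphi_gg\|\le2\delta$. Also, $\|\varphi_gg-\varphi_{g'}g'\|\le C\|g-g'\|$. Indeed, $|\varphi_g-\varphi_{g'}|\le\|g-g'\|/\delta$, and at each time we may multiply this difference by whichever of $g,g'$ has not yet reached the norm $2\delta$.

By \eqref{loc}, for small $\delta$ and $T_0$ independent of $n$, the equation \eqref{trunc} has a unique solution in $L^r(\Omega;L^4(I;L^6))$. The affine map
\[
g'\mapsto h^{(n)}+B(\varphi_g^2g,g')+\kappa\cS\cP\sigma_\eps(g')
\]
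is a contraction both on this space and on its intersection with $L^r(\Omega;L^r(I;L^p))$. Its fixed point is $g$, so $g$ lies in the intersection. Let $\tau_{n+1}$ be the first time at which $\|g\|_{L^4(\tau_n,t;L^6)}=\delta$, or $\tau_n+T_0$ if there is no such time. Set $u=g$ on $(\tau_n,\tau_{n+1}]$, and let $\tau=\lim\tau_n$. If $\tau<\infty$, then all but finitely many steps end with the norm reaching $\delta$, whence $\|u\|_{L^4(0,\tau;L^6)}=\infty$.

The terms $h$ and $\cS\cP\sigma_\eps(u)$ are continuous in $L^p$. For $p>3$, so is $B(u,u)$, by the bound $\|e^{t\Delta}\cP\dv(u\otimes u)\|_p\le Ct^{-1/2-3/2p}\|u\|_p^2$ and the choice of $r$. For $p=3$, use density and $\|\cD\dv F\|_{L^\infty L^3}\le C\|F\|_{L^2L^3}$. The latter is dual to $\|\nabla e^{t\Delta}g\|_{L^2L^{3/2}}\le C\|g\|_{3/2}$, which expresses the embedding $L^{3/2}\subset\dot B^0_{3/2,2}$.

Finally, suppose that another local solution agrees with $u$ up to $\tau_n$. Stop both when one of their norms, counted from $\tau_n$, reaches $\delta$. Then \eqref{loc} shows that they agree up to $\tau_{n+1}$, as long as the other solution exists. By induction and the blow-up criterion, that solution is a restriction of $(u,\tau)$.
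\end{proof}

From now on, we write
\begin{equation}\label{split}
u=v+y,\qquad v=h+B(u,u),\qquad y=\kappa\cS\cP G,\qquad G=\sigma_\eps(u).
\end{equation}

\begin{Lemma}\label{Lcont}
For $\lambda\in\{\mu,\nu\}$ and all $n$, we have $\EE\|v\|_{X_\lambda(\tau_n)}^4+\EE\|y\|_{Y_\lambda(\tau_n)}^4<\infty$. On $\{\tau<\infty\}$, we have $\|v\|_{X_\mu(\tau)}=\infty$ almost surely.
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{Lcont}]
The bound for $v$ follows from Lemma~\ref{Lnorm} and \eqref{BX}. By Bernstein's inequality, \eqref{n1}, and \eqref{covk},
\[
2^{-9j/8}\|G_j\|_{L^4L^8}\le C2^{-j}\|G_j\|_{L^4L^6}\le C\min\{1,2^{-j}\}\|u\|_{L^4L^6}.
\]
Since $\gamma>0$, this sequence belongs to $\ell^4$ after multiplication by $\lambda_j$. Thus \eqref{heat} gives the bound for $y$.

Let $\varrho_K$ be the first time at which $\|v\|_{L^4(0,t;L^6)}=K$, or $\tau$ if there is none. By \eqref{bdg}, the function $\phi(t)=\EE\|y\|_{L^4(0,t\wedge\varrho_K\wedge\tau_n;L^6)}^4$ satisfies
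\[
\phi(t)\le Ct\int_0^t(K^4+\phi(s))\,ds.
\]
By Gr\"onwall's lemma, it is bounded independently of $n$. Hence, $\|u\|_{L^4(0,t\wedge\varrho_K;L^6)}<\infty$ almost surely for all $t$ and $K$. By Theorem~\ref{Tloc}, $\|v\|_{L^4(0,\tau;L^6)}=\infty$ on $\{\tau<\infty\}$, and \eqref{serrin} concludes the proof.
\end{proof}

The dyadic blocks of $v$ and $y$ are continuous in time with values in $L^4$ and $L^8$, respectively. By Lemma~\ref{Lcont} and dominated convergence, the $X_\lambda(t)$ and $Y_\lambda(t)$ norms used below to define stopping times are therefore continuous functions of $t\in[0,\tau)$.

\section{Renormalization of the convective term}\label{s5}

Denote by $\mathbb S$ the space of real symmetric $3\times3$ matrices, and by $\mathbb S_0$ the subspace of traceless ones. Since $\cP$ annihilates gradients,
\begin{equation}\label{traceless}
\cP\dv(u\otimes u)=\sum_M\cP\dv\bigl((u\cdot Mu)M\bigr),
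\end{equation}
where $M$ runs over a fixed orthonormal basis of $\mathbb S_0$. Set
\[
\cL A=(\tr A)I-A,\qquad\Gamma_\eps(\xi)=\frac{\hat C_\eps(\xi)}{(2\pi)^3}=\frac{e^{-\eps|\xi|}}{4\pi|\xi|}.
\]
If $J_1,J_2,J_3$ are the matrices of the cross products with the coordinate vectors, then $\sum_bJ_b^TAJ_b=\cL A$ for $A\in\mathbb S$. Note that $\Gamma_\eps$ is the fundamental solution of $-\Delta_\xi+\eps^2$.

\begin{Lemma}\label{Lsym}
Let $\kappa\le\kappa_0$ with $\kappa_0$ small, $\eps>0$, $l\in\mathbb Z$, and let $M\in\mathbb S_0$ have norm one. There are even $\mathbb S$-valued symbols $\Psi=\Psi_l^M$ and $\Phi=\Phi_l^M$ such that
\begin{equation}\label{cell}
\Psi=M+\kappa^2\,\Gamma_\eps*\cL\Phi,\qquad\Phi=\frac{P\Psi P}{2(4^l+|\xi|^2)}.
\end{equation}
The operators $\Psi$, $\Phi$, $\nabla\Phi$, and $\Delta\Phi$ are bounded on $L^6$. For $1\le q\le\infty$ and $n=\max\{i,l\}$,
\begin{equation}\label{symb}
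\|\Psi g_i\|_q+4^n\|\Phi g_i\|_q\le C\mu_n\|g_i\|_q.
\end{equation}
Moreover, with $s=\eps(4^l+|\xi|^2)^{1/2}$,
\begin{equation}\label{asym}
|\Psi(\xi)-s^{7\gamma}M|\le C\kappa^2(1+s).
\end{equation}
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{Lsym}]
Rescaling $\xi$ by $2^l$ replaces $\eps$ by $\eps2^l$, so we may assume that $l=0$. Then $s=\eps\jx$. Put $m=\min\{1,s^\gamma\}$ and $\|F\|_m=\sup|F|/m$. In this proof, $\Delta$ acts in $\xi$.

\emph{Step 1: symmetry.} We treat all $M$ at once. Let $\mathcal E$ be the space of bounded continuous functions $F\colon\RR^3\setminus\{0\}\to\operatorname{Hom}(\mathbb S_0,\mathbb S)$ such that
\[
F(R\xi)[RMR^T]=R\,F(\xi)[M]\,R^T,\qquad R\in O(3).
\]
Taking $R=-I$ shows that such functions are even. The mean of $F$ over a sphere centered at the origin commutes with the action of $O(3)$. Now $\mathbb S=\mathbb S_0\oplus\RR I$, and $\mathbb S_0$ is absolutely irreducible. By Schur's lemma, this mean is a real multiple $\av F$ of the inclusion $\iota\colon\mathbb S_0\to\mathbb S$. Write $F^\perp=F-(\av F)\iota$.

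The operator $\cT F=\cL(PFP)/2\jx^2$ maps $\mathcal E$ to itself. So does the convolution with $\Gamma_\eps$, which commutes with $\av$. For a unit vector $\omega$ and $P=P(\omega)$,
\[
PMP=M-\omega\otimes M\omega-M\omega\otimes\omega+(\omega\cdot M\omega)\,\omega\otimes\omega.
\]
The mean of this matrix over $\omega$ equals $(1-\frac23+\frac2{15})M=\frac7{15}M$. Since $\cL M=-M$, we get
\[
\kappa^2\av\cT\iota=-\frac{7\kappa^2}{30\jx^2}=-\frac{7\gamma}{\jx^2}.
\]
Write $\Psi=\psi\iota+\Theta$, where $\psi$ is radial and $\av\Theta=0$. The equation $\Psi=\iota+\kappa^2\Gamma_\eps*\cT\Psi$, which is \eqref{cell}, is then equivalent to
\begin{equation}\label{sys}
\cH\psi=\eps^2+\kappa^2\av\cT\Theta,\qquad\Theta=\kappa^2\,\Gamma_\eps*\bigl(\cT(\psi\iota+\Theta)\bigr)^\perp,
\end{equation}
where $\cH=-\Delta+\eps^2+7\gamma\jx^{-2}$.

\emph{Step 2: the radial part.} By the maximum principle, $\cH$ has a positivity preserving inverse $\cR$ on functions of polynomial growth, and $|\cR F|\le\Gamma_\eps*|F|$. For any $b$,
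\begin{equation}\label{lap}
\Delta s^b=b\,s^b\,\frac{3+(1+b)|\xi|^2}{\jx^4}.
\end{equation}
Therefore, $\cH s^\gamma\ge(\eps^2+4\gamma\jx^{-2})s^\gamma=\eps^2s^\gamma(1+4\gamma s^{-2})$. Considering the cases $s^2\ge\gamma$ and $s^2<\gamma$, we see that this is at least $\eps^2\gamma^{\gamma/2}\ge\eps^2/2$. Comparison with the supersolutions $s^\gamma$ and $1$ gives
\begin{equation}\label{barrier}
\cR\eps^2\le2m,\qquad\cR(\gamma m\jx^{-2})\le m,\qquad\cR(\gamma\jx^{-2})\le1.
\end{equation}
As $\kappa^2=30\gamma$, the first equation in \eqref{sys} defines an affine map $\Theta\mapsto\psi$ with $\|\psi\|_m\le2+C\|\Theta\|_m$ and with the Lipschitz constant at most $C$.

\emph{Step 3: the nonradial part.} Suppose that $\av F=0$ and $|F|\le m\jx^{-2}$. Then
\[
\Gamma_\eps*F(\xi)=\int_{|\zeta|\le2|\xi|}\Gamma_\eps(\xi-\zeta)F(\zeta)\,d\zeta+\int_{|\zeta|>2|\xi|}\bigl(\Gamma_\eps(\xi-\zeta)-\Gamma_\eps(\zeta)\bigr)F(\zeta)\,d\zeta.
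\]
We have $|\nabla\Gamma_\eps(\zeta)|\le|\zeta|^{-2}$ and $m(\zeta)\le m(\xi)\max\{1,|\zeta|/|\xi|\}^\gamma$. Hence,
\[
\frac{|\Gamma_\eps*F(\xi)|}{m(\xi)}\le C\int_{|\zeta|\le2|\xi|}\frac{d\zeta}{|\xi-\zeta||\zeta|^2}+C\int_{|\zeta|>2|\xi|}\frac{|\xi|^{1-\gamma}}{|\zeta|^{4-\gamma}}\,d\zeta\le C.
\]
By Step~2, the second equation in \eqref{sys} is thus a fixed-point problem for $\Theta$ with the Lipschitz constant $C\kappa^2$ in $\|\cdot\|_m$. For small $\kappa_0$, it has a solution, and
\begin{equation}\label{sup}
\|\Psi\|_m\le C,\qquad\|\Theta\|_m\le C\kappa^2.
\end{equation}

\emph{Step 4: multiplier bounds.} We claim that $\Delta\Psi=\eps^2(\Psi-\iota)-\kappa^2\cT\Psi$ is bounded by $Cm|\xi|^{-2}$. For $\eps|\xi|\le1$, this follows from \eqref{sup} and $(\eps|\xi|)^2\le m$. For $\eps|\xi|>1$, we have $m=1$ and
\[
\eps^2|\Psi-\iota|\le C\eps^2\,\Gamma_\eps*|\cdot|^{-2}\le C|\xi|^{-2}+C\eps^2e^{-\eps|\xi|/2}\le C|\xi|^{-2},
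\]
where the convolution was split at $|\zeta|=|\xi|/2$.

By the interior elliptic estimate, the $H^2$ norm of $\Psi(2^i\cdot)$ on $\{1/4\le|\xi|\le4\}$ is at most $C\mu_{\max\{i,0\}}$. A function in $H^2(\RR^3)$ has an integrable inverse Fourier transform, and $P$ is smooth on the annulus. This proves \eqref{symb}. Boundedness on $L^6$ follows from H\"ormander's multiplier theorem.

\emph{Step 5: asymptotics.} By \eqref{lap},
\[
\cH s^{7\gamma}-\eps^2=\eps^2(s^{7\gamma}-1)-7\gamma s^{7\gamma}(2+7\gamma|\xi|^2)\jx^{-4}.
\]
Using $|s^{7\gamma}-1|\le C\gamma(s+s^{-1})$, $s^{7\gamma}\le1+s$, and \eqref{sup}, we get
\[
|\cH(\psi-s^{7\gamma})|\le C\gamma\bigl(\gamma\jx^{-2}+\jx^{-4}+\eps\jx^{-1}+\eps^3\jx\bigr).
\]
Apply \eqref{barrier} to the first term in the parentheses. The convolutions of the other three with $\Gamma_\eps$ are bounded by $C$, $1$, and $s+2$, respectively. Thus $|\psi-s^{7\gamma}|\le C\gamma(1+s)$, and \eqref{asym} follows from \eqref{sup}.
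\end{proof}

The next identity is the core of the proof. Every term on its right side contains $\Psi$ or $\Phi$, and thus a small factor, while the left side does not. For $\ell^2$-valued fields, the dot product includes the sum over $k$ when both factors are $\ell^2$-valued.

\begin{Lemma}\label{Lito}
With the notation of \eqref{split} and Lemma~\ref{Lsym}, we have on $[0,\tau)$
\begin{equation}\label{ito}
\cD(u\cdot Mu)=\cD(v\cdot\Psi v+F)+\kappa\cS H-y\cdot\Phi y,
\end{equation}
where $H=\cP G\cdot\Phi y+y\cdot\Phi G$ and
\[
F=v\cdot\Psi y+y\cdot\Psi v+y\cdot\cQ\Psi y+2\cdot4^l\,y\cdot\Phi y-2\dv(y\cdot\nabla\Phi y)-\kappa^2\,\cQ G\cdot\Phi G.
\]
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{Lito}]
We have $dy=\Delta y\,dt+\kappa\cP G\,dW$, $y(0)=0$, and $\Phi\cP=\Phi$. Recall the identity
\[
\Delta g\cdot g'+g\cdot\Delta g'=\Delta(g\cdot g')-2\dv(g\cdot\nabla g')+2g\cdot\Delta g'.
\]
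The It\^o product rule then gives
\begin{equation}\label{prod}
d(y\cdot\Phi y)-\Delta(y\cdot\Phi y)\,dt=\bigl(-2\dv(y\cdot\nabla\Phi y)+2y\cdot\Delta\Phi y+\kappa^2\cP G\cdot\Phi G\bigr)dt+\kappa H\,dW.
\end{equation}
To justify this, apply the rule to a spatial mollification of $y$ and pass to the limit in the mild form on $[0,\tau_n]$. This is possible since $y\in C_tL^6$, $G\in L^4L^6$, and $\Phi$, $\nabla\Phi$, $\Delta\Phi$ are bounded on $L^6$.

By the second equation in \eqref{cell} and $\cP y=y$,
\[
2y\cdot\Delta\Phi y=-y\cdot\Psi y+y\cdot\cQ\Psi y+2\cdot4^l\,y\cdot\Phi y.
\]
The kernel $\check\Phi$ belongs to $L^{6/5}\cap L^2$ by \eqref{symb}. Therefore, \eqref{covk} and the first equation in \eqref{cell} yield
\[
\kappa^2(G\cdot\Phi G)(x)=\kappa^2u(x)\cdot\int C_\eps(x-x')\,(\cL\check\Phi)(x-x')\,u(x')\,dx'=(u\cdot\Psi u-u\cdot Mu)(x).
\]
Insert the last two formulas in \eqref{prod}, using $\cP G=G-\cQ G$ and $u\cdot\Psi u-y\cdot\Psi y=v\cdot\Psi v+v\cdot\Psi y+y\cdot\Psi v$. The drift becomes $v\cdot\Psi v+F-u\cdot Mu$, and Duhamel's formula gives \eqref{ito}.
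\end{proof}

Define the renormalized bilinear operators
\[
\cB_l(g,g')=-\sum_M\Delta_l\cP\dv\bigl(\cD(g\cdot\Psi_l^Mg')\,M\bigr).
\]
Fix a stopping time $\eta\le\tau_n$, and take all time norms over $(0,\eta)$. Set
\[
\alpha_i(g)=2^{i/4}\|g_i\|_{L^4L^4},\qquad\beta_i=2^{-i/8}[y_i]_{i,8},\qquad e_l=\alpha_l^*(v)+\beta_l^*.
\]

\begin{Theorem}\label{Tkey}
Let $\kappa\le\kappa_0$. For $g,g'\in L^4L^6$, we have
\begin{equation}\label{key1}
2^{l/4}[\cB_l(g,g')]_{l,4}\le C\mu_l\,\alpha_l^*(g)\,\alpha_l^*(g').
\end{equation}
Moreover, $\Delta_lB(u,u)=\cB_l(v,v)+R_l$, where
\begin{equation}\label{key2}
\EE\bigl(2^{l/4}[R_l]_{l,4}\bigr)^4\le C\,\EE\bigl(\mu_l\,e_l\,(\beta_l^*+\kappa e_l)\bigr)^4.
\end{equation}
\end{Theorem}

\begin{proof}[Proof of Theorem~\ref{Tkey}]
By \eqref{traceless} and \eqref{ito},
\[
R_l=-\sum_M\Delta_l\cP\dv\bigl((\cD F+\kappa\cS H-y\cdot\Phi y)M\bigr).
\]
In view of \eqref{heat}, with $r=2$ for the stochastic integral, it suffices to bound pathwise
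\begin{equation}\label{four}
2^{-l/4}\|\Delta_l(g\cdot\Psi g')\|_{L^2L^4},\quad2^{-l/4}\|F_l\|_{L^2L^4},\quad2^{3l/4}\|H_l\|_{L^2L^4},\quad2^{5l/4}[\Delta_l(y\cdot\Phi y)]_{l,4}.
\end{equation}
Let $\chi_i=2^{-9i/8}\|G_i\|_{L^4L^8}$. By \eqref{n3} and Bernstein's inequality, $\chi_l^*\le Ce_l$. We also have
\begin{equation}\label{sizes}
\|g_i\|_{L^4L^8}\le C2^{i/8}\alpha_i(g),\qquad\|y_i\|_{L^4L^8}\le2^{i/8}\beta_i,\qquad\|y_i\|_{L^\infty L^8}\le2^{5i/8}\beta_i.
\end{equation}

Every term in \eqref{four} is bilinear. Decompose its two factors into blocks with the indices $i$ and $i'$, and let $c$ and $c'$ be the corresponding sequences among $\alpha$, $\beta$, $\chi$. A pair contributes only if $i,i'\le l+5$ (the low case), or if $\max\{i,i'\}>l+5$ and $|i-i'|\le3$ (the high case). We claim that its contribution to \eqref{four} is at most
\begin{equation}\label{pairs}
C\mu_l\,2^{(i+i'-2l)/8}c_ic'_{i'}\quad\text{(low case)},\qquad C\mu_i\,2^{-(i-l)/8}c_ic'_{i'}\quad\text{(high case)}.
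\end{equation}
Assume this for a moment. The low pairs sum to at most $C\mu_lc_l^*{c'}_l^*$. So do the high pairs, because $\mu_i\le2^{\gamma(i-l)}\mu_l$, $c_ic'_{i'}\le C2^{(i-l)/10}c_l^*{c'}_l^*$, and $\gamma+\frac1{10}<\frac18$. This gives \eqref{key1}, and it bounds the last three quantities in \eqref{four} by
\[
C\mu_l(e_l\beta_l^*+\kappa^2e_l^2),\qquad C\mu_le_l\beta_l^*,\qquad C\mu_l(\beta_l^*)^2,
\]
which proves \eqref{key2}.

It remains to check \eqref{pairs}. Consider first the low case. Put both factors in $L^4L^8$, except in the last quantity of \eqref{four}, where one or both go in $L^\infty L^8$. By \eqref{symb}, the operator $\Psi$ contributes $C\mu_l$ and $\Phi$ contributes $C4^{-l}\mu_l$. A derivative contributes at most $C2^l$. The claim then follows from \eqref{sizes} and the definition of $\chi_i$.

In the high case, $\Psi$ contributes $C\mu_i$ and $\Phi$ contributes $C4^{-i}\mu_i$. We list the remaining factor multiplying $C\mu_ic_ic'_{i'}$ for each term.
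\begin{itemize}
\item For $g\cdot\Psi g'$, put both factors in $L^4L^4$ and use Bernstein's inequality from $L^2$ to $L^4$. The factor is $2^{-l/4}2^{3l/4}2^{-i/2}=2^{-(i-l)/2}$.
\item For $v\cdot\Psi y$ and $y\cdot\Psi v$, put $v$ in $L^4L^4$ and $y$ in $L^4L^8$, and pass from $L^{8/3}$ to $L^4$. The factor is $2^{-l/4}2^{3l/8}2^{-i/4}2^{i/8}=2^{-(i-l)/8}$.
\item Since $\dv y=0$, we have $y_i\cdot\cQ\Psi y_{i'}=\dv(y_i\,\Delta^{-1}\dv\Psi y_{i'})$. The factor is $2^{-l/4}2^{l-i}2^{i/4}=2^{-3(i-l)/4}$.
\item Since $\Phi G$ is divergence-free, the same identity applies to $\cQ G_i\cdot\Phi G_{i'}$ for each $k$. The factor is $2^{-l/4}2^{l-i}4^{-i}2^{9i/4}=2^{-3(i-l)/4}$.
\item For $4^ly\cdot\Phi y$ and $\dv(y\cdot\nabla\Phi y)$, the factors are $2^{-7(i-l)/4}$ and $2^{-3(i-l)/4}$.
\item For $H$, the factor is $2^{3l/4}4^{-i}2^{9i/8}2^{i/8}=2^{-3(i-l)/4}$.
\item For $y\cdot\Phi y$, the $L^4_t$ part of the norm gives $2^{5l/4}4^{-i}2^{i/8}2^{5i/8}=2^{-5(i-l)/4}$. The $L^\infty_t$ part gives $2^{3l/4}4^{-i}2^{5i/4}=2^{-3(i-l)/4}$.
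\end{itemize}
Each of these is at most $2^{-(i-l)/8}$, as claimed.
\end{proof}

\section{Global existence of a strong solution}\label{s6}

\begin{proof}[Proof of Theorem~\ref{T01}]
The maximal solution $(u,\tau)$ is given by Theorem~\ref{Tloc}, and the properties of $z$ by Lemmas~\ref{Llin} and~\ref{Lnorm}. Let $\delta_0$ be a small absolute constant, and suppose that $0<A_\mu\le\delta\le\delta_0$. (If $A_\mu=0$, then $u=z=0$.) Define
\[
\eta=\inf\bigl\{t<\tau:\|B(u,u)\|_{X_\mu(t)}+\|y\|_{Y_\mu(t)}\ge\delta\bigr\},
\]
with $\eta=\tau$ if the set is empty. By Lemma~\ref{Lcont}, up to null sets,
\begin{equation}\label{incl}
\{\tau<\infty\}\subseteq\{\eta<\tau\}=\{\eta<\infty\}.
\end{equation}

Take all norms over $(0,\eta\wedge\tau_n)$. By \eqref{env}, we have $\mu_le_l\le C\delta$ for every $l$. Let $\lambda\in\{\mu,\nu\}$ and
\[
N=\EE\|v\|_{X_\lambda}^4+\EE\|y\|_{Y_\lambda}^4,
\]
which is finite by Lemma~\ref{Lcont}. Theorem~\ref{Tkey} and \eqref{env} give
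\[
\EE\|B(u,u)\|_{X_\lambda}^4\le C\,\EE\sum_l(\lambda_l\mu_le_l^2)^4\le C\delta^4N,
\]
while \eqref{SY} gives $\EE\|y\|_{Y_\lambda}^4\le C\kappa^4N$. Thus $N\le CA_\lambda^4+C(\delta^4+\kappa^4)N$. If $\delta_0$ and $\kappa_0$ are small, then $N\le CA_\lambda^4$. Letting $n\to\infty$, we arrive at
\begin{equation}\label{apriori}
\EE\|B(u,u)\|_{X_\lambda(\eta)}^4\le C\delta^4A_\lambda^4,\qquad\EE\|y\|_{Y_\lambda(\eta)}^4\le C\kappa^4A_\lambda^4.
\end{equation}

On $\{\eta<\tau\}$, the sum defining $\eta$ equals $\delta$. By \eqref{incl} and Chebyshev's inequality,
\begin{equation}\label{cheb}
\PP(\tau<\infty)\le\PP(\eta<\infty)\le C\delta^{-4}A_\mu^4.
\end{equation}
Choosing $\delta=\delta_0$ gives $\PP(\tau<\infty)\le CA_\mu^4$. This bound is trivial if $A_\mu>\delta_0$. By Lemma~\ref{Lnorm}, we obtain \eqref{main} and $\PP(\tau^\eps<\infty)\to0$.

To identify the limit, let $\eps$ be small and choose $\delta=A_\mu^{1/2}$. Then $\PP(\eta<\infty)\le CA_\mu^2\to0$ by \eqref{cheb}. On $[0,\tau)$, we have
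\[
u-z=B(u,u)+\kappa\cS\cP\sigma_\eps(u-z)+\kappa\cS\cP(\sigma_\eps-\sigma_0)(z).
\]
Estimate this in $L^4(\Omega;Y_\nu(\eta\wedge\tau_n))$, absorb the middle term using \eqref{SY}, and let $n\to\infty$. By \eqref{apriori} with $\lambda=\nu$ and \eqref{zconv},
\[
\EE\|u-z\|_{Y_\nu(\eta)}^4\le CA_\mu^2D^4+C\,\EE\|\cS\cP(\sigma_\eps-\sigma_0)(z)\|_{Y_\nu(\infty)}^4\to0.
\]
Since the $Y_\nu$ norm dominates the $\cZ$ norm, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T02}]
By Lemma~\ref{Lnorm} and \eqref{BX}, the number $K=1+\|U\|_{X_1(T)}$ is finite. Since $\eps\le1$, we have $\mu_l\le\nu_l\le1$. Put $V=v-U$. With a small absolute constant $\delta$, let
\[
\eta=\inf\bigl\{t<\tau\wedge T:\|V\|_{X_\nu(t)}+\|y\|_{Y_\nu(t)}\ge\delta\bigr\},
\]
where $\eta=\tau\wedge T$ if the set is empty. On $(0,\eta)$, we have $\|\nu_le_l\|_{\ell^4}\le CK$. Apply \eqref{SY} and \eqref{key2} up to $\eta\wedge\tau_n$, and let $n\to\infty$. This gives
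\begin{equation}\label{small}
\EE\|y\|_{Y_\nu(\eta)}^4\le C\kappa^4K^4,\qquad\EE\sum_l\bigl(\nu_l2^{l/4}[R_l]_{l,4}\bigr)^4\le C\kappa^4K^8.
\end{equation}
The difference $V$ satisfies
\begin{equation}\label{diff}
V_l=\cB_l(V,V)+\cB_l(V,U)+\cB_l(U,V)+R_l+R_l',\qquad R_l'=\cB_l(U,U)-a\Delta_lB(U,U).
\end{equation}

By \eqref{traceless}, the term $R_l'$ is obtained from $\cB_l(U,U)$ by replacing $\Psi_l^M$ with $\Psi_l^M-aM$. Since $\eps^{7\gamma}\to a$, the bound \eqref{asym} shows that this symbol tends to zero locally uniformly for each $l$. On a fixed dyadic block, the corresponding operator thus tends to zero in the operator norm of $L^2$, and it is bounded on $L^\infty$ by \eqref{symb}. By interpolation, it tends to zero in the operator norms of $L^4$ and $L^8$.

Hence, the contribution of every pair $(i,i')$ to $2^{l/4}[R_l']_{l,4}$ tends to zero, where the time norms are over $(0,T)$. These contributions are dominated by \eqref{pairs} with $\mu$ replaced by $1$, and $(\alpha_l^*(U)^2)_l\in\ell^4$. By dominated convergence and \eqref{small}, we conclude that, with the time norms over $(0,\eta)$,
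\[
\mathcal N:=\bigl\|\nu_l2^{l/4}[R_l+R_l']_{l,4}\bigr\|_{\ell^4}\to0\qquad\text{in probability.}
\]

By \eqref{key1}, \eqref{env}, and $\mu_l\le\nu_l$,
\begin{equation}\label{bil}
\bigl\|\nu_l2^{l/4}[\cB_l(g,g')]_{l,4}\bigr\|_{\ell^4}\le C\|\nu_i\alpha_i(g)\|_{\ell^4}\|\nu_i\alpha_i(g')\|_{\ell^4}.
\end{equation}
Choose $0=t_0<\dots<t_J=T$, depending only on $U$, so that
\[
\int_{t_m}^{t_{m+1}}\sum_i2^i\|U_i\|_4^4\,dt\le\delta^4,\qquad0\le m<J.
\]
Let $d_m=\|V\|_{X_\nu(t_m\wedge\eta)}$, so that $d_0=0$. To estimate $d_{m+1}$, split $U$ in \eqref{diff} into its parts before and after $t_m$. The first part is multiplied only by the values of $V$ before $t_m$. Therefore, \eqref{bil} implies
\[
d_{m+1}\le C\delta\,d_{m+1}+CKd_m+\mathcal N.
\]
For small $\delta$, we get $\|V\|_{X_\nu(\eta)}\le(CK)^J\mathcal N$. Together with \eqref{small}, this shows that
\[
\|V\|_{X_\nu(\eta)}+\|y\|_{Y_\nu(\eta)}\to0\qquad\text{in probability.}
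\]

In particular, $\PP(\eta<\tau\wedge T)\to0$. On the complementary event, $\|v\|_{X_\mu(\tau\wedge T)}\le K+\delta$. By Lemma~\ref{Lcont}, this almost surely excludes a finite $\tau\le T$. The convergence of $u-U=V+y$ in $\cZ(\tau\wedge T)$ follows from Lemma~\ref{Lnorm}. Finally, if $\theta=\infty$, then $a=0$, and $U=h$ belongs to $L^4(0,\infty;L^6)$ by \eqref{serrin} and $A_1\le CD$.
\end{proof}

\end{document}
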